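\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bc}{\boldsymbol{c}}

\title{A short proof of the Singer--Zauner gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fickus, Jasper, and Mixon that no complex $d\times n$ equiangular tight frame satisfies
\[
d^2-d+1<n<d^2.
\]
The proof adds $d-1$ matrices to the linearly independent set behind Gerzon's bound.
\end{abstract}

\section{Introduction}

Unit vectors $\bx_1,\ldots,\bx_n\in\mathbb{C}^d$ with $n>1$ form a complex $d\times n$ \textit{equiangular tight frame} if there are constants $\alpha$ and $\beta$ with
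\[
|\bx_j^*\bx_k|=\alpha\quad(j\neq k),
\qquad
\sum_{j=1}^n\bx_j\bx_j^*=\beta\boldsymbol{I}.
\]
The trace of the second identity is $n=\beta d$, and multiplying that identity by $\bx_1^*$ on the left and $\bx_1$ on the right gives $1+(n-1)\alpha^2=\beta$.
Hence
\begin{equation}
\label{eq.parameters}
\alpha^2=\frac{n-d}{d(n-1)},
\qquad
\beta=\frac{n}{d}.
\end{equation}
These frames attain the Welch bound~\cite{Welch:74}, which makes them useful in coding and communication~\cite{StrohmerH:03}.
Many constructions are tabulated in~\cite{FickusM:15}.

Our concern is how large $n$ can be.
Gerzon~\cite{LemmensS:73} observed that the outer products $\bx_j\bx_j^*$ of distinct equiangular lines are linearly independent, so $n\leq d^2$.
Zauner's conjecture~\cite{Zauner:99} predicts that equality occurs in every dimension $d\geq2$.
Meanwhile, Singer's difference sets~\cite{Singer:38} supply examples with $n=d^2-d+1$ when $d-1$ is a prime power.
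Sz\"oll\H{o}si~\cite{Szollosi:14} used Gr\"obner bases to rule out the first intermediate case $(d,n)=(3,8)$.
Recently, Fickus, Jasper, and Mixon~\cite{FickusJM:26} ruled out all of them, with an argument that they attribute to an internal model at OpenAI.

Their proof projects the frame onto the orthogonal complement of one of its vectors and forms the Gram matrix $\boldsymbol{H}$ of the normalized projections.
It simultaneously diagonalizes the entrywise product $\boldsymbol{H}\odot\overline{\boldsymbol{H}}$ and the real part of $\boldsymbol{H}$, pairs up eigenspaces using a lemma on the real and imaginary parts of an idempotent, and then compares rank bounds for the two matrices.

Here we obtain their result, known as the \textit{Singer--Zauner gap}, from a single linear independence calculation:

\begin{theorem}[Fickus--Jasper--Mixon~\cite{FickusJM:26}]
\label{thm.gap}
No complex $d\times n$ equiangular tight frame satisfies $d^2-d+1<n<d^2$.
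\end{theorem}

The idea is that when $n<d^2$, Gerzon's $n$ outer products stay independent after we adjoin the $d-1$ matrices $\bu\bx_1^*$, where $\bu$ runs through a basis of $\bx_1^\perp$.
Sharpening a dimension bound by enlarging an independent set is a device that Blokhuis~\cite{Blokhuis:84} used for two-distance sets.
Singling out one frame vector is also the first step in~\cite{FickusJM:26}, and comparing low-rank matrices with the span of the outer products underlies Balla's projection method for equiangular lines~\cite{Balla:21}.
The proof below relies on no result from these papers.

\section{Proof of the main result}

Let $\bx_1,\ldots,\bx_n\in\mathbb{C}^d$ form an equiangular tight frame with $1<n<d^2$.
By~\eqref{eq.parameters},
\begin{equation}
\label{eq.slack}
1-\alpha^2-\alpha^2\beta
=1-\frac{(n-d)(n+d)}{d^2(n-1)}
=\frac{n(d^2-n)}{d^2(n-1)}
>0,
\end{equation}
and in particular, $1-\alpha^2>0$.
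We claim that the linear map
\[
\mathbb{C}^n\times\bx_1^\perp\longrightarrow\mathbb{C}^{d\times d},
\qquad
(\bc,\bu)\longmapsto\sum_{j=1}^nc_j\bx_j\bx_j^*-\bu\bx_1^*
\]
is injective.
To this end, suppose $\bx_1^*\bu=0$ and
\begin{equation}
\label{eq.relation}
\sum_{j=1}^nc_j\bx_j\bx_j^*=\bu\bx_1^*.
\end{equation}
Taking the trace gives $\sum_jc_j=\bx_1^*\bu=0$.
Multiplying~\eqref{eq.relation} by $\bx_k^*$ on the left and $\bx_k$ on the right therefore gives, for every $k$,
\begin{equation}
\label{eq.coefficients}
(1-\alpha^2)c_k
=c_k+\alpha^2\sum_{j\neq k}c_j
=(\bx_k^*\bu)(\bx_1^*\bx_k).
\end{equation}
Now apply both sides of~\eqref{eq.relation} to $\bx_1$ and substitute~\eqref{eq.coefficients}:
\[
(1-\alpha^2)\bu
=\sum_{j=1}^n(1-\alpha^2)c_j(\bx_j^*\bx_1)\bx_j
=\sum_{j=1}^n|\bx_1^*\bx_j|^2(\bx_j^*\bu)\bx_j
=\alpha^2\sum_{j=1}^n(\bx_j^*\bu)\bx_j
=\alpha^2\beta\bu.
\]
The third equality uses equiangularity for $j\neq1$ and $\bx_1^*\bu=0$ for $j=1$, and the last uses tightness.
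By~\eqref{eq.slack}, this forces $\bu=\boldsymbol{0}$, and then~\eqref{eq.coefficients} forces $\bc=\boldsymbol{0}$.
So the map is injective, and comparing dimensions yields $n+(d-1)\leq d^2$, i.e., $n\leq d^2-d+1$.
\qed

\end{document}
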